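\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\pmone}{\{\pm 1\}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\allowdisplaybreaks

\title{The Sharp Threshold for the Smoothed Koml\'os Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

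\begin{document}
\maketitle

\begin{abstract}
Take $n$ vectors in the unit ball of $\R^d$ and add independent $\CN(0,\sigma^2/d)$ noise to every entry. Bansal, Jiang, Meka, Singla and Sinha showed that the resulting vectors have discrepancy $1/\poly(d)$ when $n=\omega(d\log d)\,\sigma^{-4/3}$. We show that $n=\Theta(d\log d+d/\sigma)$ vectors are necessary and sufficient, and we determine the threshold up to a factor $1+o(1)$ for every $\sigma\le 1$. For small noise it is $\sqrt{\pi/2}\cdot d/\sigma$. Below this value the discrepancy can be a positive constant, and above it the discrepancy is exponentially small in $n/d$, with an explicit optimal exponent. The failure probability is exponentially small in $n$.

The proof exposes the noise one row at a time, and uses a negative moment estimate to show that a predictable fraction of the colorings survives each row. It starts from a new count of the colorings of Euclidean discrepancy at most $\sqrt d$, which gives Beck's reverse Littlewood--Offord theorem with the right dependence on the dimension.
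\end{abstract}

\section{Introduction}

The discrepancy of a matrix $A\in\R^{d\times n}$ is $\disc(A)=\min_{x\in\pmone^n}\|Ax\|_\infty$, and the vectors $x\in\pmone^n$ are called colorings. A \emph{Koml\'os instance} is a matrix whose columns have Euclidean norm at most one. Koml\'os conjectured that all such matrices have discrepancy $O(1)$. Banaszczyk's bound of $O(\sqrt{\log n})$ \cite{Ban98} was improved to $\widetilde O(\log^{1/4}n)$ by Bansal and Jiang \cite{BJ26}, and Guo, Fang and Lu \cite{GFL26} recently proved the conjecture with the constant $3\sqrt{2\pi}$ (see also \cite{KL26}).

No worst-case bound can go below a constant, however large $n$ is: the matrix $[\,I_d\ \ 0\,]$ has discrepancy $1$. Random matrices with many columns do far better. This paper determines how much randomness must be added to a worst-case instance before its discrepancy tends to zero, and how small the discrepancy then becomes.

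\head{Random instances.}
For a matrix with i.i.d.\ standard Gaussian entries and $n\gg d$, the discrepancy is about $\sqrt n\,2^{-n/d}$. This was shown by Costello \cite{Cos09} for constant $d$, and by Turner, Meka and Rigollet \cite{TMR20} for $d=o(n)$. In particular, discrepancy $1/\poly(d)$ appears at $n=\Theta(d\log d)$. For Bernoulli matrices, Altschuler and Niles-Weed \cite{AN22} proved that $n\ge Cd\log d$ columns give discrepancy at most $1$. These results are proved by versions of the second moment method.

\head{The smoothed Koml\'os model.}
Following the smoothed analysis framework of Spielman and Teng \cite{ST04}, Bansal, Jiang, Meka, Singla and Sinha \cite{BJMSS22} considered the matrix $M+R$, where $M$ is an arbitrary Koml\'os instance, $R$ has i.i.d.\ $\CN(0,\sigma^2/d)$ entries, and $0<\sigma\le 1$. They proved that
\begin{equation}\label{eq:old}
\disc(M+R)\le 1/\poly(d)\quad\text{with probability } 1-o(1),\qquad\text{if } n=\omega(d\log d)\,\sigma^{-4/3}.
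\end{equation}
They observed that $n$ must grow at least like $1/\sigma$, and asked whether the failure probability can be made small when $n$ is close to $d\log d$. Aigner-Horev, Hefetz and Trushkin \cite{AHT25} adapted their method to Rademacher noise with $\sigma=1$, and obtained discrepancy $O(d^{-1/2})$ for $n=\omega(d\log d)$. The solution of the Koml\'os conjecture does not imply \eqref{eq:old}, and to our knowledge \eqref{eq:old} is the best bound below a constant that is known for Gaussian noise.

\subsection{Results and Techniques}

Throughout the paper $M$ and $R$ are as above, and $k:=n/d$. Our first theorem bounds the discrepancy from both sides by expressions of the same form.

\begin{theorem}[Smoothed discrepancy]\label{thm:main}
There are absolute constants $C,c>0$ such that the following holds for all $d\ge2$, $0<\sigma\le1$ and $n\ge Cd/\sigma$.
\begin{enumerate}
\item[(a)] For every Koml\'os instance $M$ and every $d\le w\le n/C$, with probability at least $1-e^{-w}$,
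\[
\disc(M+R)\le \sqrt k\,2^{-k}\exp\Big(\frac{C}{\sigma^2k}+\frac{Cw}{d}\Big).
\]
\item[(b)] There is a Koml\'os instance $M$ for which, with probability at least $1-e^{-d}$,
\[
\disc(M+R)\ge c\sqrt k\,2^{-k}\exp\Big(\frac{c}{\sigma^2k}\Big).
\]
\end{enumerate}
\end{theorem}

Taking $w$ to be a small multiple of $n$ gives $\disc(M+R)\le 2^{-k/2}$ with probability $1-e^{-\Omega(n)}$, as soon as $n$ is a large multiple of $d/\sigma$. So $n=O(d\log d+d/\sigma)$ columns suffice for the conclusion of \eqref{eq:old}. This also answers the question of \cite{BJMSS22} about the failure probability. Taking $w=d$ shows that for $n\ge Cd/\sigma^2$ the worst smoothed discrepancy is $\Theta(\sqrt k\,2^{-k})$.

Our second theorem identifies the exact exponent, also when $n$ is comparable to $d/\sigma$. Let $\gamma\sim\CN(0,1)$ and $u_*:=\E|\gamma|=\sqrt{2/\pi}$. Define
\[
\Psi(\theta):=\E\log(2\cosh(\theta\gamma)),\qquad
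H(u):=\inf_{\theta\ge0}\,\big(\Psi(\theta)-\theta u\big)\quad\text{for }0\le u\le u_*,
\]
and put $H(u):=0$ for $u>u_*$. The function $H$ is continuous, and it decreases strictly from $H(0)=\log2$ to $H(u_*)=0$.

\begin{theorem}[Sharp exponent]\label{thm:sharp}
For every $0<\epsilon<1/2$ there are $k_0,c>0$ with the following property. Let $d\ge2$, $k\ge k_0$ and $0<\sigma\le1$, and put $u:=d/(\sigma n)$. Then each of the following holds with probability at least $1-e^{-cn}$.
\begin{enumerate}
\item[(a)] If $u\le u_*-\epsilon$ and $M$ is any Koml\'os instance, then $\disc(M+R)\le e^{-k(H(u)-\epsilon)}$.
\item[(b)] If $M=[\,I_d\ \ 0\,]$, then $\disc(M+R)\ge e^{-k(H(u)+\epsilon)}$. If moreover $u\ge u_*+\epsilon$, then $\disc(M+R)\ge\epsilon/4$.
\end{enumerate}
\end{theorem}

For a target discrepancy $0<\Delta<1$, let $k^\circ$ be the unique solution of $k^\circ H(1/(\sigma k^\circ))=\log(1/\Delta)$.

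\begin{corollary}[Sharp threshold]\label{cor:threshold}
Fix $0<\rho<1$, and let $d\ge2$, $n$, $\sigma$ and $\Delta$ vary so that $k\to\infty$ and $\Delta\to0$. If $k\ge(1+\rho)k^\circ$, then every Koml\'os instance has $\disc(M+R)\le\Delta$ with probability $1-e^{-\Omega(n)}$. If $k\le(1-\rho)k^\circ$, then $M=[\,I_d\ \ 0\,]$ has $\disc(M+R)>\Delta$ with probability $1-e^{-\Omega(n)}$.
\end{corollary}

One always has $k^\circ=\Theta(\log(1/\Delta)+1/\sigma)$. For $\Delta=d^{-a}$ with $a>0$ fixed, the threshold number of columns is
\[
(1+o(1))\,a\,d\log_2d\quad\text{if }\sigma\log d\to\infty,\qquad\qquad
(1+o(1))\sqrt{\frac\pi2}\cdot\frac d\sigma\quad\text{if }\sigma\log d\to0 .
\]
Thus noise of size $\sigma\gg1/\log d$ already does as well, to first order, as a completely random matrix.

\begin{remark}\label{rem:first}
The first moment does not locate this threshold. For $M=[\,I_d\ \ 0\,]$, the expected number of colorings of small discrepancy is exponentially large whenever $u<\sqrt{2\log2}\approx1.18$, but typically there are none once $u>u_*\approx0.80$. The first moment accounts only for the first two terms of $H(u)=\log2-u^2/2-u^4/4+O(u^6)$. The third term contributes $ku^4/4$ to the exponent, which is bounded exactly when $k=\Omega(\sigma^{-4/3})$. This suggests an explanation for the power of $\sigma$ in \eqref{eq:old}.
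\end{remark}

The upper bounds have three ingredients.

\begin{itemize}
\item \textbf{Counting colorings of small Euclidean discrepancy.} We show that at least $2^n(11\sqrt k)^{-d}$ colorings satisfy $\|Mx\|_2\le\sqrt d$. Beck \cite{Bec83} proved a bound $c_d\,2^nn^{-d/2}$ with $c_d$ depending on $d$; see \cite{HPS25} for recent work on this problem. We need the dependence on $d$, and our bound is tight up to the value $11$. The count takes the place of the Gram--Schmidt walk distribution used in \cite{BJMSS22}.

\item \textbf{Exposing one row at a time.} We prove a transfer theorem: if exponentially many colorings, say $N$, have discrepancy at the scale of the noise, then after the noise is added some coloring has discrepancy smaller by a factor of about $N^{1/d}$. Nothing else is assumed about these colorings. The row-by-row scheme is Talagrand's \cite{Tal99,Tal11}, who used it for random half-spaces, and Nakajima and Sun \cite{NS22} extended it to slabs of fixed width. Our slabs are exponentially thin and their centers depend on the coloring, so we need a new estimate for a single row, with the correct linear dependence on the width.

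\item \textbf{Splitting the noise.} For the sharp exponent, almost all the noise is spent on cancelling $Mx$ approximately. The colorings for which this happens have entropy about $nH(u)$. The transfer theorem is then applied to the small remaining part of the noise.
\end{itemize}

\head{Notation.}
Logarithms are natural unless a base is shown, and $\|\cdot\|$ is the Euclidean norm. We write $\phi_\eta$ for the density of $\CN(0,\eta^2)$, and $\mu^2$ for the product of a measure $\mu$ with itself. The letter $G$ denotes a $d\times n$ matrix of i.i.d.\ standard Gaussians. We put $s:=\sigma\sqrt k$, so that $R=sG/\sqrt n$ and $Rx\sim\CN(0,s^2I_d)$ for each coloring $x$. Unnamed constants $C,C',c$ may change from one proof to the next.

\subsection{Overview and Preliminaries}\label{sec:overview}

\head{Where the threshold comes from.}
Let $M=[\,I_d\ \ 0\,]$, so that $Mx$ always has length $\sqrt d$ and takes only $2^d$ values. In any one direction, the projection of $Rx$ is $(\sigma/\sqrt d)\ip gx$ for a standard Gaussian vector $g\in\R^n$. To cancel $Mx$ we therefore need $\ip gx\approx d/\sigma=un$. This is possible only if $un\le\|g\|_1\approx u_*n$, and then about $e^{nH(u)}$ colorings achieve it. Among these, the smallest discrepancy should be about $e^{-nH(u)/d}$. The upper bound says that no Koml\'os instance is worse than this one.

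\head{The key computation.}
Let $\mu$ be the uniform measure on the colorings that have survived so far, scaled to unit length. A new row imposes a constraint $|Y(x)|\le\delta$, where $Y(x)=b(x)+\ip gx$. We want a fraction of order $\delta$ to survive, except with exponentially small probability. We first tilt $\mu$ so that, apart from one common direction, two samples are nearly orthogonal. We then use Gaussian integration by parts to bound a negative moment of $\E_x\phi_\eta(Y(x))$, where $\eta$ is an intermediate width. This shows that the smoothed density is at least $\eta^{3/4}$. Finally, an $L^2$ estimate shows that passing from width $\eta$ to any smaller width changes the density by only $O(\eta)$. The loss therefore depends on $\eta$ and not on $\delta$.

\head{The function $H$.}
The derivative $\Psi'(\theta)=\E[\gamma\tanh(\theta\gamma)]$ increases continuously and strictly from $0$ to $u_*$. So for $u<u_*$ the infimum defining $H(u)$ is attained at the point $\theta(u)$ with $\Psi'(\theta(u))=u$, and $H'(u)=-\theta(u)$. Also $\Psi(\theta)-\theta u_*=\E\log(1+e^{-2\theta|\gamma|})$ decreases to $0$. The properties of $H$ stated above follow. For $g\in\R^n$ we write
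\[
\CL_\theta(g):=\sum_{j=1}^n\log(2\cosh(\theta g_j)).
\]
This function is $\theta\sqrt n$-Lipschitz. For standard Gaussian $g$ it has mean $n\Psi(\theta)$ and variance at most $n\theta^2$.

\head{Standard inequalities.}
We use two forms of Gaussian concentration (see \cite{Led01}). If $g$ is a standard Gaussian vector, $f$ is $1$-Lipschitz, $\CA$ is a measurable set and $t\ge0$, then
\begin{equation}\label{eq:conc}
\p[f(g)\ge\E f(g)+t]\le e^{-t^2/2},\qquad \p[g\in\CA]\cdot\p[\mathrm{dist}(g,\CA)>t]\le e^{-t^2/4}.
\end{equation}
We also use the bound $\sum_{h\le t}\binom nh\le(en/t)^t$ for real $0<t\le n$, and Ball's form of the Brascamp--Lieb inequality.

\begin{theorem}[\cite{Bal89}]\label{thm:BL}
Let $a_1,\dots,a_n\in\R^d$ be unit vectors and let $c_j>0$ satisfy $\sum_jc_ja_ja_j^\top=I_d$, so that $\sum_jc_j=d$. For every integrable $f\ge0$,
\[
\int_{\R^d}\prod_{j=1}^nf(\ip{\lambda}{a_j})^{c_j}\,d\lambda\le\Big(\int_\R f\Big)^d .
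\]
\end{theorem}

\section{Proof of the Smoothed Koml\'os Bounds}\label{sec:proof}

We state the main ingredients and deduce the upper bounds from them. The ingredients are proved in Sections~\ref{sec:count}--\ref{sec:onerow}, and the lower bounds in Section~\ref{sec:lower}. The first ingredient applies to an arbitrary function of the coloring, which need not be linear.

\begin{theorem}[Transfer theorem]\label{thm:transfer}
For every $0<\epsilon<1$ there is $K\ge2$ with the following property. Let $d\ge2$ and $b:\pmone^n\to\R^d$, and suppose that
\[
\CZ:=\sum_{x\in\pmone^n}e^{-K\|b(x)\|^2}\ge e^{\epsilon n}.
\]
Then for every $d\le w\le\epsilon n/K$, with probability at least $1-e^{-w}$,
\[
\min_{x\in\pmone^n}\|b(x)+Gx/\sqrt n\|_\infty\le\CZ^{-1/d}\,e^{Kw/d}.
\]
\end{theorem}

To bound $\CZ$ from below we use the following count, and a weighted version of it.

\begin{lemma}[Counting colorings]\label{lem:count}
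For every Koml\'os instance $M\in\R^{d\times n}$ with $n\ge d$,
\[
\big|\{x\in\pmone^n:\|Mx\|\le\sqrt d\}\big|\ge 2^n(2\pi)^{-d}\binom nd^{-1/2}\ge2^n(11\sqrt k)^{-d}.
\]
\end{lemma}

\begin{claim}\label{claim:weighted}
For every $K\ge1$ there is $c>0$ such that, for every Koml\'os instance with $n\ge d$ and every $0<s\le\sqrt k$,
\[
\sum_{x\in\pmone^n}e^{-K\|Mx\|^2/s^2}\ge2^n\Big(\frac{cs}{\sqrt k}\Big)^de^{-Kd/s^2}.
\]
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $K$ be the constant of Theorem~\ref{thm:transfer} for $\epsilon=1/2$, and let $b(x)=Mx/s$. Then $(M+R)x=s(b(x)+Gx/\sqrt n)$, and Claim~\ref{claim:weighted} gives $\CZ\ge2^n(c\sigma)^de^{-Kd/s^2}$. Since $\sigma k\ge C$,
\[
\frac{\log\CZ}{n}\ge\log2-\frac1{c\sigma k}-\frac K{(\sigma k)^2}\ge\frac12
\]
when $C$ is large. We also take $C\ge2K$. Theorem~\ref{thm:transfer} now shows that with probability at least $1-e^{-w}$,
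\[
\disc(M+R)\le s\,\CZ^{-1/d}e^{Kw/d}\le c^{-1}\sqrt k\,2^{-k}\exp\Big(\frac K{\sigma^2k}+\frac{Kw}d\Big).
\]
As $w\ge d$, the factor $c^{-1}$ can be absorbed into the exponential.
\end{proof}

For the sharp exponent we also need to know how many colorings of a dense set are sent by $G$ close to a given target.

\begin{lemma}[Approximate cancellation]\label{lem:coarse}
For every $u_0<u_*$ and $0<\eta\le1$ there is $c_1>0$ with the following property. Suppose that $d\le c_1n$, that $X\subseteq\pmone^n$ has $|X|\ge2^ne^{-c_1n}$, and that $z\in\R^d$ has $\|z\|\le u_0$. Then with probability at least $1-e^{-c_1n}$,
\[
\big|\{x\in X:\|Gx/n-z\|\le\eta\}\big|\ge e^{n(H(\|z\|)-\eta)}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
Put $\epsilon_0=H(u_*-\epsilon)/2>0$ and $\epsilon_1=\min\{\epsilon,\epsilon_0\}$, and let $K$ be the constant of Theorem~\ref{thm:transfer} for $\epsilon_0$. Choose $0<\tau<1$ so small that $\bar\tau:=\sqrt{1-\tau^2}$ satisfies
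\[
t/\bar\tau\le u_*-\epsilon/2\quad\text{and}\quad H(t/\bar\tau)\ge H(t)-\epsilon_1/4\qquad\text{for all }0\le t\le u_*-\epsilon .
\]
Then choose $\eta>0$ with $\eta+4K\eta^2/\tau^2\le\epsilon_1/4$. These constants depend only on $\epsilon$.

If $\|Mx\|\le\sqrt d$, then $Mx/(s\sqrt n)$ lies in the ball of radius $u<1$ about the origin. This ball is covered by at most $(3/\eta)^d$ balls of radius $\eta$ whose centers lie in it. By Lemma~\ref{lem:count}, there are a point $z$ with $\|z\|\le u$ and a set $X$ of colorings such that
\[
|X|\ge2^n(33\sqrt k/\eta)^{-d},\qquad\Big\|\frac{Mx}{s\sqrt n}-z\Big\|\le\eta\quad\text{for all }x\in X .
\]

Write $G=\bar\tau G'+\tau G''$, where $G',G''$ are independent copies of $G$. Then
\[
(M+R)x=\tau s\Big(b(x)+\frac{G''x}{\sqrt n}\Big),\qquad\text{where }\ b(x):=\frac{\sqrt n}\tau\Big(\frac{Mx}{s\sqrt n}+\bar\tau\,\frac{G'x}n\Big).
\]
For large $k_0$, Lemma~\ref{lem:coarse} applies to $G'$, $X$ and the target $-z/\bar\tau$, with $u_0=u_*-\epsilon/2$. So with probability at least $1-e^{-c_1n}$, at least $e^{n(H(u/\bar\tau)-\eta)}$ colorings satisfy $\|b(x)\|\le2\eta\sqrt n/\tau$. Fix such a $G'$. By the choice of $\tau$ and $\eta$,
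\[
\CZ\ge e^{n(H(u)-\epsilon_1/2)}\ge e^{\epsilon_0n}.
\]
Apply Theorem~\ref{thm:transfer} to $G''$ with $w=\epsilon_1n/(4K)$, which is at least $d$ for large $k_0$. With probability at least $1-e^{-w}$ we get $\disc(M+R)\le\tau s\,e^{-k(H(u)-3\epsilon/4)}$. Finally, $\tau s\le\sqrt k\le e^{\epsilon k/4}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
Put $u^\circ=1/(\sigma k^\circ)<u_*$. We apply Theorem~\ref{thm:sharp} with $\epsilon$ small in terms of $\rho$.

If $k\ge(1+\rho)k^\circ$, then $u\le u^\circ/(1+\rho)$. So $u\le u_*-\epsilon$ and $H(u)\ge H(u_*/(1+\rho))>0$. Hence $k(H(u)-\epsilon)\ge kH(u)/(1+\rho)\ge k^\circ H(u^\circ)=\log(1/\Delta)$, and part (a) applies.

Now let $k\le(1-\rho)k^\circ$. If $u\ge u_*+\epsilon$, part (b) gives discrepancy at least $\epsilon/4>\Delta$. Otherwise $u^\circ\le(1-\rho)u\le(1-\rho/2)u_*$, so we may assume $\epsilon\le\rho H(u^\circ)$. Then $k(H(u)+\epsilon)\le(1-\rho^2)k^\circ H(u^\circ)<\log(1/\Delta)$, and part (b) applies again.
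\end{proof}

\subsection{Counting Colorings}\label{sec:count}

Rounding a vertex of the polytope $[-1,1]^n\cap\ker M$ is the classical way to find one coloring with $\|Mx\|\le\sqrt d$ (see \cite{BG81,Bec83}). To find many, we select the vertex by a random linear objective, a device used for partial colorings by Eldan and Singh \cite{ES18}, and show that no vertex is selected too often. A logistic objective makes the computation explicit.

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Let $X$ be the set to be counted. If a sequence of instances converges to $M$, then a coloring that is counted for infinitely many of them is counted for $M$. So we may assume that all $d\times d$ minors of $M$ are nonzero. Let $U\in\R^{n\times d}$ have orthonormal columns spanning the row space of $M$. For $F\subseteq[n]$ with $|F|=d$, the submatrix $U_F$ formed by the rows in $F$ is invertible.

Call a pair $(F,\chi)$, with $|F|=d$ and $\chi\in\pmone^{[n]\setminus F}$, \emph{feasible} if $\chi$ extends to a vector $y\in[-1,1]^n$ with $My=0$. In that case, round the coordinates of $y$ in $F$ independently and without bias. The resulting coloring $x$ has $\E\|Mx\|^2=\E\|M(x-y)\|^2\le d$, so $\chi$ extends to an element of $X$. Consequently, each $F$ belongs to at most $|X|$ feasible pairs.

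Let $g\in\R^n$ have i.i.d.\ coordinates with density $1/(2\cosh^2t)$. Then $\p[\pm(g_j-t)>0]=e^{\mp t}/(2\cosh t)$. Let $\CE_{F,\chi}$ be the event that the vector $f=UU_F^{-1}g_F$, which agrees with $g$ on $F$, satisfies $\chi_j(g_j-f_j)>0$ for all $j\notin F$.

We claim that almost surely $\CE_{F,\chi}$ occurs for some feasible pair. Take an extreme point $\lambda$ of the compact convex set of minimizers of $\|g-U\lambda\|_1$. At least $d$ coordinates of $g-U\lambda$ vanish, since otherwise the objective would be affine, and hence constant, on a short segment centered at $\lambda$. Almost surely no vector in the range of $U$ agrees with $g$ in $d+1$ coordinates, so the vanishing coordinates form a set $F$ of size $d$. By optimality, the $\ell_1$ norm has a subgradient $y$ at $g-U\lambda$ with $U^\top y=0$. This $y$ lies in $[-1,1]^n\cap\ker M$ and equals the sign of $g-U\lambda$ outside $F$, which proves the claim.

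Now fix a feasible pair, with extension $y$. Substituting $g_F=U_F\lambda$ and writing $f=U\lambda$ gives
\[
\p[\CE_{F,\chi}]=|\det U_F|\int_{\R^d}\prod_{j\in F}\frac1{2\cosh^2f_j}\prod_{j\notin F}\frac{e^{-\chi_jf_j}}{2\cosh f_j}\,d\lambda .
\]
Since $\ip yf=0$, we have $\prod_{j\notin F}e^{-\chi_jf_j}=\prod_{j\in F}e^{y_jf_j}\le\prod_{j\in F}2\cosh f_j$. Therefore
\[
\p[\CE_{F,\chi}]\le2^{d-n}|\det U_F|\int_{\R^d}\prod_{j=1}^n\frac1{\cosh f_j}\,d\lambda .
\]
Write the $j$th row of $U$ as $\sqrt{c_j}\,a_j^\top$, with $\|a_j\|=1$ and $0<c_j\le1$. The function $r\mapsto\log\cosh\sqrt r$ is concave and vanishes at $0$, so $\cosh(\sqrt{c_j}\,t)\ge(\cosh t)^{c_j}$. By Theorem~\ref{thm:BL}, the last integral is at most $(\int dt/\cosh t)^d=\pi^d$. Summing over feasible pairs,
\[
1\le|X|\,2^{-n}(2\pi)^d\sum_F|\det U_F|\le|X|\,2^{-n}(2\pi)^d\binom nd^{1/2},
\]
where we used Cauchy--Schwarz and the Cauchy--Binet identity $\sum_F(\det U_F)^2=1$. The second inequality of the lemma follows from $\binom nd\le(ek)^d$ and $2\pi\sqrt e<11$.
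\end{proof}

When $k$ is an odd integer and $M$ contains $k$ copies of each standard basis vector, the count is $\big(2\binom{k}{(k-1)/2}\big)^d\le 2^n(2/\sqrt k)^d$. So only the constant $11$ can be improved.

\begin{proof}[Proof of Claim~\ref{claim:weighted}]
If $s^2\le8K$, the claim follows directly from Lemma~\ref{lem:count}. Otherwise put $m=\lfloor s^2/(8K)\rfloor$, so that $s^2/(16K)\le m\le k$. Append to $M$ a further $m$ copies of each standard basis vector. Lemma~\ref{lem:count} for the enlarged instance says that
\[
\p_{x,Z}[\|Mx+Z\|\le\sqrt d\,]\ge(16\sqrt k)^{-d},
\]
where $x$ is a uniform coloring and the coordinates of $Z$ are independent sums of $m$ random signs.

We have $\p[Z_i=t]\le Cm^{-1/2}e^{-t^2/(4m)}$, by Stirling's formula for $|t|\le m/2$ and by Hoeffding's inequality for $|t|>m/2$. The ball of radius $\sqrt d$ about $-Mx$ contains at most $C^d$ integer points $z$, and each has $\|z\|^2\ge\|Mx\|^2/2-d$. So for every fixed $x$,
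\[
\p_Z[\|Mx+Z\|\le\sqrt d\,]\le(C'/\sqrt m)^d\,e^{-\|Mx\|^2/(8m)}\le(C'/\sqrt m)^d\,e^{-K\|Mx\|^2/s^2}.
\]
Averaging over $x$ and comparing the two bounds proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:coarse}]
Let $S(G)=\{x\in\pmone^n:\|Gx/n-z\|\le\eta/2\}$. We first show that
\begin{equation}\label{eq:fullcube}
\p\big[|S(G)|\ge e^{n(H(\|z\|)-\eta/2)}\big]\ge1/2 .
\end{equation}
By rotation invariance we may take $z=\|z\|e_1$. Let $g$ be the first row of $G$, and let $\theta=\theta(\|z\|)\le\theta(u_0)$. Given $G$, sample $x$ from the product measure $\mu_g(x)=e^{\theta\ip gx-\CL_\theta(g)}$. The variables $g_jx_j$ are i.i.d., with mean $\Psi'(\theta)=\|z\|$ and variance at most $1$, and the other rows of $G$ are independent of $x$. Hence $\E\|Gx/n-z\|^2\le d/n$.

By the Markov and Chebyshev inequalities, with probability at least $1/2$ over $G$ we have both
\[
\E_{x\sim\mu_g}\|Gx/n-z\|^2\le4d/n\qquad\text{and}\qquad\CL_\theta(g)\ge n\Psi(\theta)-2\theta\sqrt n .
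\]
Then the colorings with $\|Gx/n-z\|\le\sqrt{8d/n}$ have total $\mu_g$-mass at least $1/2$. Each of them has mass at most $\exp(-nH(\|z\|)+\theta\sqrt{8dn}+2\theta\sqrt n)$. Since $1\le d\le c_1n$, this gives \eqref{eq:fullcube} when $c_1$ is small.

Next we pass from the whole cube to $X$. Put $p=|X|/2^n$. Multiplying the columns of $G$ by independent random signs preserves the law of $G$, and multiplies $S(G)$ coordinatewise by a uniform coloring. The fraction of the resulting set that lies in $X$ has mean $p$, so it is at least $p/2$ with probability at least $p/2$. Thus the set of matrices
\[
\CA=\Big\{G:|S(G)\cap X|\ge\frac p2\,e^{n(H(\|z\|)-\eta/2)}\Big\}
\]
has Gaussian measure at least $p/4$.

By \eqref{eq:conc}, except with probability $(4/p)e^{-\eta^2n/16}$, the matrix $G$ is within Frobenius distance $\eta\sqrt n/2$ of some $\widetilde G\in\CA$. (The set $\CA$ is closed.) In that case every $x\in S(\widetilde G)$ has $\|Gx/n-z\|\le\eta$. For small $c_1$ we have $p/2\ge e^{-\eta n/2}$ and $(4/p)e^{-\eta^2n/16}\le e^{-c_1n}$, and the lemma follows.
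\end{proof}

\subsection{Proof of the Transfer Theorem}\label{sec:transfer}

The following lemma, proved in Section~\ref{sec:onerow}, describes the effect of one row.

\begin{lemma}[One row]\label{lem:onerow}
For every $0<\alpha<1$ there is $L\ge1$ with the following property. Let $\mu$ be a finitely supported probability measure on the unit sphere of $\R^n$, and let $b$ be a real function on its support with $|b|\le T$. Suppose that $0<\delta\le1$ and $v\ge1+T^2$, and that
\[
\mu^2\{(x,y):|\ip xy|>1-\alpha\}\le\delta e^{-Lv}.
\]
Then for a standard Gaussian vector $g\in\R^n$, with probability at least $1-e^{-v}$,
\[
\mu\{x:|b(x)+\ip gx|\le\delta\}\ge\delta e^{-Lv}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Choose $\alpha=\alpha(\epsilon)\in(0,1)$ with $(2e/\alpha)^{\alpha/2}\le e^{\epsilon/8}$, and let $L$ be given by Lemma~\ref{lem:onerow}. We take $K$ large in terms of $\epsilon$ and $L$. Put $\delta=\CZ^{-1/d}e^{Kw/d}$, which is at most $1$ by the hypotheses.

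\head{The initial set.}
Classify the colorings by the vector $a\in\mathbb Z_{\ge0}^d$ with $a_i=\lfloor|b_i(x)|\rfloor$. Since $\sum_ae^{-\|a\|^2}\le2^d$, there is an $a$ whose class $X_0$ has $|X_0|\ge2^{-d}\CZ e^{(K-1)\|a\|^2}$. Put $\Gamma=w+\|a\|^2\ge d$. Then $|X_0|\ge e^{\epsilon n/2}$, and
\begin{equation}\label{eq:X0}
|X_0|\delta^d\ge e^{(K-1)\Gamma},\qquad|X_0|\delta=\sqrt{|X_0|\cdot|X_0|\delta^2}\ge e^{\epsilon n/4+(K-1)\Gamma/2}.
\end{equation}
The second bound uses $d\ge2$. Let $g_1,\dots,g_d$ be the rows of $G$, and define
\[
X_i=\{x\in X_{i-1}:|b_i(x)+\ip{g_i}x/\sqrt n|\le\delta\}.
\]
We must show that $X_d$ is nonempty with probability at least $1-e^{-w}$.

\head{Few close pairs survive.}
Let $P_i$ be the number of pairs $(x,y)\in X_i\times X_i$ with $|\ip xy|>(1-\alpha)n$. In such a pair, $y$ is at Hamming distance $h<\alpha n/2$ from $x$ or from $-x$. The variable $\ip{g_i}y/\sqrt n$, conditioned on $\ip{g_i}x$, then has variance $4(h/n)(1-h/n)\ge h/n$. So a fixed pair survives one row with probability at most $\delta^2\min\{1/\delta,\sqrt{n/h}\}$. For $0\le i\le d-1$ this gives
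\[
\E P_i\le2|X_0|\delta^{2i}\,\Sigma,\qquad\text{where }\ \Sigma:=\sum_{0\le h<\alpha n/2}\binom nh\min\{1/\delta,\sqrt{n/h}\}^{d-1}.
\]
Split the sum at $h_0=ne^{-t}$, where $t=\epsilon k/4$. For $h>h_0$ we have $(n/h)^{d/2}\le e^{\epsilon n/8}$, so by the choice of $\alpha$ these terms contribute at most $e^{\epsilon n/4}$. For the remaining terms,
\[
\sum_{h\le h_0}\binom nh\le\Big(\frac{en}{h_0}\Big)^{h_0}=\exp\Big(\frac{4d}\epsilon\,t(1+t)e^{-t}\Big)\le e^{4d/\epsilon}.
\]
By \eqref{eq:X0}, for large $K$,
\[
2\Sigma\le2e^{4d/\epsilon}\delta^{1-d}+2e^{\epsilon n/4}\le|X_0|\,\delta\,e^{-K\Gamma/3}.
\]
Markov's inequality now shows that, except with probability $de^{-K\Gamma/12}\le e^{-2w}$,
\begin{equation}\label{eq:pairs}
P_{i-1}\le|X_0|^2\delta^{2i-1}e^{-K\Gamma/4}
\end{equation}
holds for all $1\le i\le d$.

\head{Many colorings survive.}
Let $\CE_i$ be the event that \eqref{eq:pairs} holds for this $i$ and that $|X_{i-1}|\ge|X_0|\delta^{i-1}e^{-9L\Gamma}$. It is determined by $g_1,\dots,g_{i-1}$. If $K\ge108L$, then on $\CE_i$ we have
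\begin{equation}\label{eq:spread}
P_{i-1}/|X_{i-1}|^2\le\delta e^{18L\Gamma-K\Gamma/4}\le\delta e^{-9L\Gamma}.
\end{equation}
Put $v_i=1+(a_i+1)^2$, so that $\sum_iv_i\le3d+2\|a\|^2\le3\Gamma$. On $\CE_i$, let $\xi_i$ be the least $t\in[0,6\Gamma]$ for which
\begin{equation}\label{eq:step}
|X_i|\ge|X_{i-1}|\,\delta\,e^{-L(v_i+t)},
\end{equation}
and let $\xi_i=6\Gamma$ if there is no such $t$. Outside $\CE_i$ let $\xi_i=0$.

On $\CE_i$, inequality \eqref{eq:spread} allows us to apply Lemma~\ref{lem:onerow} to the uniform measure on $X_{i-1}/\sqrt n$, with $T=a_i+1$ and $v=v_i+t\le9\Gamma$. It follows that $\p[\xi_i>t\mid g_1,\dots,g_{i-1}]\le e^{-t}$ for all $t\ge0$. Hence $\E[e^{\xi_i/2}\mid g_1,\dots,g_{i-1}]\le2$, and
\[
\p\Big[\sum_i\xi_i\ge6\Gamma\Big]\le2^de^{-3\Gamma}\le e^{-2w}.
\]
So with probability at least $1-2e^{-2w}\ge1-e^{-w}$, we have $\sum_i\xi_i<6\Gamma$ and \eqref{eq:pairs} holds for all $i$. On this event, induction on $i$ shows that $\CE_i$ occurs, that \eqref{eq:step} holds with $t=\xi_i$, and that
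\[
|X_i|\ge|X_0|\delta^i\exp\Big(-L\sum_{j\le i}(v_j+\xi_j)\Big)\ge|X_0|\delta^ie^{-9L\Gamma}.
\]
In particular $X_d$ is nonempty.
\end{proof}

\subsection{Negative Moments and a Single Row}\label{sec:onerow}

We begin with nearly orthogonal vectors and a Gaussian window. The proof is an integration by parts of the kind familiar from spin glass theory \cite{Tal11}, applied to the reciprocal of the partition function instead of its logarithm.

\begin{claim}[Negative moment]\label{claim:neg}
Let $\nu$ be a probability measure on a finite set. To each point $x$ assign a unit vector $z(x)$ and a real number $b(x)$ with $|b(x)|\le T$. Suppose that $\kappa>0$ and $\nu^2\{|\ip{z(x)}{z(y)}|>1/10\}\le\kappa^2$. For a standard Gaussian vector $g$, put $Y(x)=b(x)+\ip g{z(x)}$ and $W_t=\E_{x\sim\nu}e^{-tY(x)^2/2}$. Then for every $t\ge0$,
\[
\E_g\Big[\frac1{W_t+\kappa}\Big]\le(1+t)^{3/4}e^{9T^2/8}.
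\]
\end{claim}

\begin{proof}
For $t>0$ write $\omega(x)=e^{-tY(x)^2/2}$ and $V=W_t+\kappa$, and define
\[
N(t)=\E_g[V^{-1}],\qquad D(t)=\E_g\big[V^{-2}\,\E_\nu[Y^2\omega]\big].
\]
Then $N'=D/2$ and $N(0)\le1$. In the definition of $D$, write $Y^2=bY+\ip gzY$ and integrate the second term by parts in the direction $z(x)$. All the functions involved are smooth, with bounded derivatives. The derivative of $Y(x)\omega(x)$ in this direction is $(1-tY(x)^2)\omega(x)$, and that of $V$ is $-t\,\E_{y\sim\nu}[\ip{z(x)}{z(y)}Y(y)\omega(y)]$. We obtain
\begin{equation}\label{eq:ibp}
(1+t)D=\E_g\big[V^{-2}\,\E_\nu[bY\omega]\big]+\E_g[V^{-2}W_t]+2t\,\E_g[V^{-3}Q],
\end{equation}
where $Q=\E_{x,y\sim\nu}[\ip{z(x)}{z(y)}Y(x)\omega(x)Y(y)\omega(y)]$.

By Cauchy--Schwarz, the first term on the right of \eqref{eq:ibp} is at most $T\sqrt{DN}$. To bound $Q$, separate the pairs with $|\ip{z(x)}{z(y)}|>1/10$, and use $|Y|\omega\le(et)^{-1/2}$ for them. This gives
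\[
Q\le\frac1{10}\big(\E_\nu[|Y|\omega]\big)^2+\frac{\kappa^2}{et}\le\frac1{10}W_t\,\E_\nu[Y^2\omega]+\frac{\kappa^2}{et}.
\]
Since $W_t\le V$ and $\kappa\le V$, the last term of \eqref{eq:ibp} is at most $tD/5+\E_g[V^{-2}\kappa]$. With $a=1+4t/5$, we conclude that
\[
aD\le N+T\sqrt{DN}\le N+\frac{aD}6+\frac{3T^2N}{2a}.
\]
Therefore $(\log N)'=D/(2N)\le3/(5a)+9T^2/(10a^2)$. Integrating gives $\log N(t)\le\frac34\log a+\frac98T^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:onerow}]
Put $\eta=e^{-L_1v}$ and $\beta=L_2v$. We choose $L_1$ large in terms of $\alpha$, then $L_2$ large in terms of $\alpha$ and $L_1$, and finally $L$ large in terms of all three. Since $v\ge1$, these choices do not depend on $v$. Write $Y(x)=b(x)+\ip gx$.

\head{Tilting the measure.}
Exponential tilts are a known way to remove correlations at a small cost in entropy (see \cite{Eld20}). Here a single tilt, chosen by a variational principle, is enough. Let $\Lambda(h)=\log\E_\mu e^{\ip hx}$, and let $h\in\R^n$ maximize $\Lambda(h)-\|h\|^2/(2\beta)$. A maximizer exists because $\Lambda(h)\le\|h\|$. Put $\nu_0(x)=\mu(x)e^{\ip hx-\Lambda(h)}$. Comparing $h$ with $0$ gives $\Lambda(h)\ge\|h\|^2/(2\beta)$, so
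\[
\nu_0\le e^{\|h\|-\|h\|^2/(2\beta)}\mu\le e^{\beta/2}\mu .
\]
Comparing $h$ with $h+\theta$ gives $\E_{\nu_0}e^{\ip\theta x}\le e^{\|\theta\|^2/(2\beta)}$ for every $\theta\perp h$. Let $\hat h$ be a unit vector with $h\in\R\hat h$, and let $x'$ denote the projection of $x$ onto $\hat h^\perp$. Chernoff's bound yields
\begin{equation}\label{eq:subg}
\nu_0^2\{|\ip{x'}{y'}|>r\}\le2e^{-\beta r^2/2}\qquad\text{for all }r>0 .
\end{equation}

Let $B=\{x:\|x'\|^2<\alpha/2\}$. Any two points of $B$ satisfy $|\ip xy|>1-\alpha$, so $\nu_0(B)^2\le e^{\beta-Lv}\le1/4$. Let $\nu$ be $\nu_0$ conditioned on the complement of $B$, and put $z(x)=x'/\|x'\|$. Then $\nu\le2\nu_0\le2e^{\beta/2}\mu$. By \eqref{eq:subg} with $r=\alpha/20$, and by the hypothesis on $\mu$,
\begin{align}
\nu^2\{|\ip{z(x)}{z(y)}|>1/10\}&\le8e^{-\beta\alpha^2/800}\le\eta^4,\label{eq:orth}\\
\nu^2\{|\ip xy|>1-\alpha\}&\le4e^\beta\delta e^{-Lv}\le\delta\eta^3.\label{eq:close}
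\end{align}

\head{A window of width $\eta$.}
Except with probability $2e^{-9v/2}\le e^{-v}/3$, we have $|\ip g{\hat h}|\le3\sqrt v$. Condition on such a value of $\ip g{\hat h}$. The projection $g'$ is still a standard Gaussian vector in $\hat h^\perp$. On the support of $\nu$,
\[
\frac{Y(x)}{\|x'\|}=\tilde b(x)+\ip{g'}{z(x)},\qquad\text{where }\ \tilde b(x)^2\le\frac2\alpha\,(T+3\sqrt v)^2\le\frac{32v}\alpha .
\]
By \eqref{eq:orth}, Claim~\ref{claim:neg} applies with $\kappa=\eta^2$ and $t=\eta^{-2}$. Since $\|x'\|\le1$, the variable $W=\E_\nu e^{-Y^2/(2\eta^2)}$ is at least the variable $W_t$ in that claim. So $\E[1/(W+\eta^2)]\le2\eta^{-3/2}e^{36v/\alpha}$. By Markov's inequality, $W+\eta^2\ge\eta^{8/5}$ except with probability $2\eta^{1/10}e^{36v/\alpha}\le e^{-v}/3$. Altogether, with probability at least $1-2e^{-v}/3$,
\begin{equation}\label{eq:F}
F:=\E_{x\sim\nu}\,\phi_\eta(Y(x))=\frac W{\sqrt{2\pi}\,\eta}\ge\frac{\eta^{3/5}-\eta}{\sqrt{2\pi}}\ge2\eta^{3/4}.
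\end{equation}

\head{Shrinking the window.}
We now drop the conditioning. Put
\[
\delta_0=\delta\eta,\qquad F_0=\frac{\nu\{|Y|\le\delta_0\}}{2\delta_0},\qquad\psi=\frac{\mathbf 1_{[-\delta_0,\delta_0]}}{2\delta_0}-\phi_\eta,
\]
so that $F_0-F=\E_\nu\psi(Y)$. We have $\int\psi=0$, $\int|r\psi(r)|\,dr\le2\eta$ and $\int\psi^2\le\|\psi\|_\infty\|\psi\|_1\le1/\delta_0$.

If $|\ip xy|\le1-\alpha$, the Gaussian pair $(Y(x),Y(y))$ has a density $q$ with $|\partial_1\partial_2q|\le C_\alpha$ everywhere, for a constant $C_\alpha$ depending only on $\alpha$. As $\int\psi=0$,
\[
\big|\E_g[\psi(Y(x))\psi(Y(y))]\big|=\Big|\iint\psi(r)\psi(r')\big(q(r,r')-q(r,0)-q(0,r')+q(0,0)\big)\,dr\,dr'\Big|\le4C_\alpha\eta^2 .
\]
For the other pairs, Cauchy--Schwarz bounds the same expectation by $\int\psi^2\le1/\delta_0$. With \eqref{eq:close}, this gives $\E_g(F_0-F)^2\le(4C_\alpha+1)\eta^2$. So $|F_0-F|\le\eta^{3/4}$, except with probability $(4C_\alpha+1)\eta^{1/2}\le e^{-v}/3$.

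Combining this with \eqref{eq:F}, we have $F_0\ge\eta^{3/4}$ with probability at least $1-e^{-v}$. In that case
\[
\mu\{|Y|\le\delta\}\ge\tfrac12e^{-\beta/2}\,\nu\{|Y|\le\delta_0\}\ge e^{-\beta/2}\,\delta\,\eta^{7/4}\ge\delta e^{-Lv}.\qedhere
\]
\end{proof}

\subsection{Lower Bounds}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $m\ge k/3$ be the largest odd integer not exceeding $k$. Let $M$ consist of $m$ copies of each standard basis vector, padded with zero columns. For a uniform coloring $x$ independent of $R$, the coordinates of $(M+R)x$ are independent copies of $Z+s\gamma$, where $Z$ is a sum of $m$ random signs. The variable $Z$ is odd, and takes each value with probability at most $m^{-1/2}$.

For $|t|\le1/2$ and odd $j$, we have $\phi_s(t-j)\le\sqrt2\,e^{-1/(16s^2)}\phi_{\sqrt2s}(t-j)$. Summing over $j$, the density of $Z+s\gamma$ on $[-1/2,1/2]$ is at most
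\[
Ck^{-1/2}(1+1/s)\,e^{-1/(16s^2)}\le C'k^{-1/2}e^{-1/(32s^2)}.
\]
So for $\Delta\le1/2$, the expected number of colorings with $\|(M+R)x\|_\infty\le\Delta$ is at most
\[
\big(2C'\Delta\,2^kk^{-1/2}e^{-1/(32s^2)}\big)^d .
\]
Take $\Delta=c\sqrt k\,2^{-k}e^{1/(32s^2)}$. Since $\sigma k\ge1$, we have $1/s^2\le k$. For a small absolute constant $c\le1/32$, it follows that $\Delta\le1/2$ and that the expectation is at most $e^{-d}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
Suppose that $\|(M+R)x\|_\infty\le\Delta$. Then $\|Gx/n-z\|\le u\Delta$ for $z=-Mx/(s\sqrt n)$. This vector has norm $u$, and there are only $2^d$ possibilities for it. By rotation invariance,
\begin{equation}\label{eq:union}
\p[\disc(M+R)\le\Delta]\le2^d\,\p\big[\exists x\in\pmone^n:\|Gx/n-ue_1\|\le u\Delta\big].
\end{equation}
Let $g$ be the first row of $G$.

Assume first that $u\ge u_*+\epsilon$, and take $\Delta=\epsilon/4$. The event on the right of \eqref{eq:union} forces $\|g\|_1\ge nu(1-\Delta)\ge n(u_*+\epsilon/2)$. By \eqref{eq:conc}, this has probability at most $e^{-\epsilon^2n/8}$. Since $\epsilon/4\ge e^{-\epsilon k}$ for large $k$, both assertions follow in this case.

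Now assume that $u<u_*+\epsilon<2$, and take $\Delta=e^{-k(H(u)+\epsilon)}\le e^{-\epsilon k}$. Choose $\theta_0=\theta_0(\epsilon)>0$ with $H(\Psi'(\theta_0))\le\epsilon/4$. Let $\theta=\theta(u)$ if $u\le\Psi'(\theta_0)$, and $\theta=\theta_0$ otherwise. In both cases $\theta\le\theta_0$ and $\Psi(\theta)-\theta u\le H(u)+\epsilon/4$. By \eqref{eq:conc}, the event $\CE=\{\CL_\theta(g)\le n(\Psi(\theta)+\epsilon/4)\}$ fails with probability at most $e^{-\epsilon^2n/(32\theta_0^2)}$.

Fix a coloring $x$. The function $2^ne^{\theta\ip gx-\CL_\theta(g)}=\prod_j(1+\tanh(\theta g_jx_j))$ is a probability density with respect to the law of $g$. Under the measure that it defines, the $g_j$ are independent and have Lebesgue densities at most $2/\sqrt{2\pi}<1$. So $\ip gx$ also has density at most $1$ under that measure. Changing measure, we get
\begin{align*}
\p\big[\CE\text{ and }|\ip gx-nu|\le nu\Delta\big]&\le2^{-n}e^{n(\Psi(\theta)+\epsilon/4)-\theta nu(1-\Delta)}\cdot2nu\Delta\\
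&\le2^{-n}\cdot4n\Delta\,e^{n(H(u)+\epsilon/2+2\theta_0\Delta)}.
\end{align*}
The other $d-1$ coordinates of $Gx/\sqrt n$ are standard Gaussians independent of $g$, and they must have Euclidean norm at most $2\Delta\sqrt n$. By the standard bound $\p[\chi_m^2\le tm]\le(et)^{m/2}$, this has probability at most $(5\sqrt k\,\Delta)^{d-1}$. We sum over $x$ and use $\Delta^d=e^{-n(H(u)+\epsilon)}$. The right side of \eqref{eq:union} is then at most
\[
2^d\Big(e^{-\epsilon^2n/(32\theta_0^2)}+4n(5\sqrt k)^d\,e^{-\epsilon n/2+2\theta_0\Delta n}\Big),
\]
which is at most $e^{-cn}$ when $k_0$ is large.
\end{proof}

\section{Conclusion}

Under Gaussian noise, the matrix $[\,I_d\ \ 0\,]$ is to first order the hardest Koml\'os instance, for every noise level and every vanishing target discrepancy. Several questions remain. We have not determined the width of the transition at $n=\sqrt{\pi/2}\cdot d/\sigma$, and our proofs do not give an efficient algorithm. They also do not cover discrete noise, so the Rademacher theorem of \cite{AHT25} is not a special case of our results. Lemma~\ref{lem:count} does not involve the noise, and the main missing step is a discrete analogue of Lemma~\ref{lem:onerow}. It is natural to expect that $O(d\log d+d/\sigma)$ columns suffice for Rademacher noise as well, with discrepancy of the order of one noise entry.

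\end{document}
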